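\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\textnormal E}}
\newcommand\PP{{\textnormal P}}
\newcommand\Var{{\rm Var}}
\newcommand\cE{{\mathcal E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\Pb{\overline{\Phi}}
\newcommand\ub{\underline{b}}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\gap}{gap}
\title{\bf A sharp tube bound for the maximum of Gaussian fields on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
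Let $S$ be any compact subset of $\R^d$, and let $X$ be a centered Gaussian field on its convex hull, with unit variance and $\E(X(s)-X(t))^2\le|s-t|^2$. We bound the tail of the maximum of $X$ on $S$ by an explicit integral of the volume of the tubes around $S$. The bound holds at every level above the largest zero of the $d$-th Hermite polynomial. It needs no regularity of $S$ and no stationarity of $X$. For smooth normalized stationary fields, its relative error at level $u$ is $O(u^{-2}\log u)$, uniformly over all compact subsets of a ball. Up to the logarithm, no formula depending only on $S$ and $u$ does better. Examples include grids, non-convex domains and sets with infinitely many holes.
\end{abstract}

\textbf{Key-words:} Gaussian fields, distribution of the maximum, tube formula, record method, obstacle problem.\\
\indent\textbf{Classifications:} 60G15, 60G60, 60G70.

\section{Introduction}
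To threshold a statistical map one needs an upper bound for $\PP\{M_S\ge u\}$, where $M_S$ is the maximum of a Gaussian field on a set $S\subset\R^d$. In practice $u$ is moderate, and $S$ may be a folded domain, a porous set or a finite grid. Each existing method covers part of this situation.
\begin{itemize}
\item The tube and Euler characteristic (EC) methods, Sun \cite{Sun}, Taylor, Takemura and Adler \cite{TTA}, Adler and Taylor \cite{AT}, are very accurate as $u\to\infty$ on locally convex sets. For curves the tube formula is also a bound, Naiman \cite{Nai}.
\item The double sum method, Piterbarg \cite{Pit}, gives asymptotic equivalents.
\item The direct method, Aza\"\i s and Wschebor \cite{AW}, gives a bound on stratified sets. It is explicit for isotropic fields on polyhedra.
\item Discrete local maxima, Taylor, Worsley and Gosselin \cite{TWG}, give a bound on grids.
\item The record method, Mercadier \cite{Mer}, Aza\"\i s and Pham \cite{AP}, gives simple bounds in dimensions 2 and 3.
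\end{itemize}
Our starting point is Theorem 1 of \cite{AP}. If $X$ is a normalized stationary field in the plane and $S$ is a Hausdorff limit of connected polygons $S_n$, it states that
\begin{equation}\label{record}
\PP\{M_S\ge u\}\le\Pb(u)+\frac{\liminf_n\sigma_1(\partial S_n)}{2\sqrt{2\pi}}\varphi(u)+\frac{\sigma_2(S)}{2\pi}\big[c\varphi(u/c)+u\Phi(u/c)\big]\varphi(u),
\end{equation}
with $c^2=\Var(X''_{11})-1$. This requires a second derivative and a finite perimeter, and it ignores the effect of holes and concave corners on the last order term. Its three-dimensional version in \cite{AP} requires convexity and partial isotropy.

Asymptotic results suggest that the relevant geometric quantity is the volume of the tube around $S$. Aza\"\i s and Wschebor \cite{AWf} proved that it gives the leading term of the tail when $S$ is Minkowski measurable. Aza\"\i s and Pham \cite{AP2} obtained three terms for piecewise smooth planar sets, and conjectured that the connection persists in higher and in fractal dimension. For general sets, the closest non-asymptotic result we know concerns exponential moments. Vitale's representation of the Wills functional \cite{Vit} and Mourtada's comparison theorem \cite[Theorem 4.1]{Mou} give
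$$\E e^{uM_S}\le e^{u^2/2}\,(2\pi)^{-d/2}u^d\int_{\R^d}e^{-u^2\dist(x,S)^2/2}dx .$$
The tail bound that follows by Markov's inequality is too large by a factor of order $u$.

We prove that, for every compact $S\subset\R^d$ and every $u$ above the largest zero of the Hermite polynomial $H_d$,
\begin{equation}\label{main}
\PP\{M_S\ge u\}\le\int_{\{\dist(x,S)<1\}}\frac{(H_{d-1}\,\varphi)\Big(u\big/\sqrt{1-\dist(x,S)^2}\Big)}{\big[2\pi\,(1-\dist(x,S)^2)\big]^{d/2}}\,dx .
\end{equation}
We also prove that the two sides are equivalent as $u\to\infty$, uniformly in $S$.

The proof does not count record points or local maxima. It replaces the level $u$ by a curved barrier, obtained from an obstacle problem, whose crossing probability is controlled by a maximum principle. Section \ref{s2} contains the results and examples. The barrier is built in Section \ref{s3} and its crossing probability is bounded in Section \ref{s4}. An algebraic lemma is proved in Section \ref{s5}, and Section \ref{s6} compares the bounds.

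\subsection*{Notation}
\begin{itemize}
\item $M_S=\max_{t\in S}X(t)$ and $S^{+r}=\{x:\dist(x,S)\le r\}$. We write $\sigma_j$ for the $j$-dimensional Hausdorff measure and $\kappa_j$ for the volume of the unit ball of $\R^j$.
\item $\xi$ is a standard normal variable, with density $\varphi$, distribution function $\Phi$ and tail $\Pb$. A standard normal vector is denoted by $\Xi$.
\item $H_j(x)=\E(x+i\xi)^j$ is the $j$-th Hermite polynomial and $z_j$ is its largest zero. Thus $z_1=0$, $z_2=1$, $z_3=\sqrt3$ and $z_j<2\sqrt j$.
\item $\rho_0=\Pb$ and $\rho_j=(2\pi)^{-j/2}H_{j-1}\varphi$, $j\geq1$, are the EC densities.
\item $b'$ and $b''$ are the gradient and the Hessian of $b$. A function is semiconvex if it becomes convex after adding $C|t|^2$. It then has a second order expansion almost everywhere (Alexandrov's theorem), which defines $b''$.
\item $A\succeq0$ means that $A$ is positive semi-definite, and $\cof A$ is the cofactor matrix.
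\item For a closed ball $\Omega$, we set $q_\Omega=\dist(\cdot,\Omega)^2$. The value of $C$ may change from line to line.
\end{itemize}

\section{The tube bound in dimension $d$}\label{s2}
The upper bound uses only the following hypothesis.

\noindent\textbf{Assumption 1:} $X$ is a centered Gaussian field with continuous paths on a compact convex set $K\subset\R^d$, and
$$\Var(X(t))=1,\qquad \E(X(s)-X(t))^2\le|s-t|^2\qquad(s,t\in K).$$
For a field with $\mathcal C^1$ paths, the last condition holds as soon as $\Var(X'(t))\preceq I$ for all $t$.

For $u>0$, put $g_{j,u}(r)=(1-r^2)^{-j/2}\rho_j\big(u/\sqrt{1-r^2}\big)$ if $0\le r<1$, and $g_{j,u}(r)=0$ if $r\ge1$. The right-hand side of (\ref{main}) is
$$\PP_T(S,u)=\int_{\R^d}g_{d,u}(\dist(x,S))\,dx .$$

\begin{theorem}\label{th1}
Let $X$ satisfy Assumption 1. For every non-empty compact set $S\subset K$ and every $u>z_d$,
$$\PP\{M_S\ge u\}\le\PP_T(S,u).$$
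\end{theorem}

\noindent\textbf{Remark:} a restriction on $u$ is necessary. If $d\ge3$ and $u$ is slightly smaller than $z_{d-1}$, then $\PP_T(S,u)<0$ for a large ball $S$. We do not treat the levels between $z_{d-1}$ and $z_d$.\medskip

The kernels satisfy two identities:
\begin{equation}\label{kern}
\int_\R g_{j,u}\big(\sqrt{r^2+y^2}\big)dy=g_{j-1,u}(r),\qquad \partial_rg_{j,u}(r)=-2\pi r\,g_{j+2,u}(r).
\end{equation}
Indeed, $g_{j,u}(r)=(2\pi)^{-j/2}(-\partial_u)^j\,\Pb(u/\sqrt{1-r^2})$. The second identity is then the heat equation. The first reduces to $j=1$, where it is the formula $\Pb(x)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-x^2/(2\cos^2\theta)}d\theta$ given by polar coordinates. In particular
\begin{equation}\label{tube}
\PP_T(S,u)=2\pi\int_0^1\sigma_d(S^{+r})\,r\,g_{d+2,u}(r)\,dr,
\end{equation}
and the kernel in (\ref{tube}) is non-negative when $u\ge z_{d+1}$.

The proof of Theorem \ref{th1} relies on a strengthened form of convexity. For a real symmetric $d\times d$ matrix $A$, let $p(A)=\E\det(A+i\xi I)$. Let $U$ be the set of $\lambda\in\R^d$ such that $\E\prod_{j\in T}(\lambda_j+i\xi)>0$ for all $T\subset\{1,\dots,d\}$. Let $\Gamma$ be the set of symmetric matrices whose vector of eigenvalues lies in the closure of $U$. For instance, $\Gamma=\{A\succeq0:\det A\ge1\}$ when $d=2$. The next lemma is proved in Section \ref{s5}.

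\begin{lemma}\label{alg}
\begin{itemize}
\item[a.] $\Gamma$ is a closed convex set of positive semi-definite matrices and contains $z_dI$. If $A\in\Gamma$ and $\tilde A\succeq A$, then $\tilde A\in\Gamma$.
\item[b.] If $A\in\Gamma$, then $p(A)\ge0$ and $\E\cof(A+i\xi I)\succeq0$.
\item[c.] If $A\in\partial\Gamma$, then $p(A)=0$, and $p(A-xI)\le0$ for $0\le x\le2^{-d}$.
\item[d.] Let $J,J_+,J_-$ range over a compact set of invertible matrices. Then
$$J_+\Gamma J_+^T+C|J_+-J|\,I\subset J\Gamma J^T.$$
If moreover $J_\pm-J=O(\eps)$ and $J_++J_--2J=O(\eps^2)$, then
$$\tfrac12\big(J_+\Gamma J_+^T+J_-\Gamma J_-^T\big)+C\eps^2I\subset J\Gamma J^T.$$
\end{itemize}
\end{lemma}

\begin{definition}
A \emph{barrier} is a function $b:\R^d\to\R$ with Lipschitz gradient and $\liminf_{|t|\to\infty}b(t)/|t|^2>0$. A \emph{profile} is a $\mathcal C^\infty$ function $w\ge0$ on $\R^d$, constant outside a ball, such that $G=I+w''$ is positive definite and $\gamma=1-2w-|w'|^2$ is positive. Given a profile, set
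$$\beta=\frac{b+b'\cdot w'}{\gamma},\qquad B[b]=b''+\beta G,\qquad J=\gamma^{-1/4}G^{1/2},\qquad\Gamma_w(t)=J(t)\Gamma J(t).$$
A locally semiconvex function $b$ on an open set is \emph{$w$-admissible up to $\delta\in\R$} if $B[b](t)+\delta I\in\Gamma_w(t)$ almost everywhere. It is \emph{$w$-admissible} if this holds with $\delta=0$.
\end{definition}

For a barrier $b$ and a profile $w$, define
$$\omega=\frac{e^{-(|b'|^2+\gamma\beta^2)/2}}{(2\pi)^{(d+1)/2}\sqrt\gamma},\qquad \mu(b,w)=\omega\,\E\det\big(B[b]+i\xi J^2\big),\qquad \cE(b,w)=\int_0^\infty\!\!\int_{\R^d}\mu(b+a,w)\,dt\,da .$$
We write $\cE(b)=\cE(b,0)$. We denote by $\cA$ the set of $0$-admissible barriers, that is, those with $b''+bI\in\Gamma$ almost everywhere.

Here is the motivation, which is not used in the proofs. The quantity $\cE(b,w)$ is what the Rice formula would give for the mean Euler characteristic of $\{X\ge b\}$ if $X$ had the ``covariance'' $1-\frac12|s-t|^2-w(s)-w(t)$. The bound $\PP_T$ corresponds to a constant level and to a profile that lowers the variance in the holes of $S$. We shrink this profile to $0$ and let the barrier adapt.

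\begin{proposition}\label{p1}
Let $S$ be compact and non-empty, $u>z_d$ and $\eps>0$. There exists $b\in\cA$ with $b\le u$ on $S$ and $\cE(b)\le\PP_T(S,u)+\eps$.
\end{proposition}

\begin{proposition}\label{p2}
Let $f:\R^d\to\R^n$ be smooth and $1$-Lipschitz, with $|f|=1$ and bounded second derivatives. For every $b\in\cA$,
$$\PP\{\exists\,t\in\R^d:\ \Xi\cdot f(t)>b(t)\}\le\cE(b).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
Step 1: Suppose that $X(t)=\Xi\cdot f(t)$ with $f$ as in Proposition \ref{p2}. The two propositions give $\PP\{M_S>u\}\le\PP_T(S,u)$.

Step 2: In general, compose $X$ with the projection onto $K$. This gives a $1$-Lipschitz map $F$, with compact range, from $\R^d$ to the unit sphere of the Gaussian Hilbert space of $X$. Project $F$ onto a large finite-dimensional subspace and mollify it. We obtain a smooth $1$-Lipschitz map $F_\eps$ with bounded derivatives and $|F_\eps-F|\le\eps$. The map $f=F_\eps/|F_\eps|$ is $\lambda$-Lipschitz, where $\lambda=1/(1-\eps)$. So Step 1 applies to $f(\cdot/\lambda)$ on $\lambda S$.

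The function $\PP_T(\lambda S,u)$ is continuous in $(\lambda,u)$. Letting $\eps\to0$, we get $\PP\{M_{S'}>u\}\le\PP_T(S,u)$ for every finite $S'\subset S$, hence also for $S'=S$. Apply this at levels increasing to $u$ to conclude.
\end{proof}

\subsection*{Some examples}
\begin{itemize}
\item \emph{Steiner inequalities.} By (\ref{kern}), $2\pi\int_0^1\kappa_kr^{k+1}g_{d+2,u}(r)dr=\rho_{d-k}(u)$ for $0\le k\le d$. So, for $u\ge z_{d+1}$,
\begin{equation}\label{steiner}
\sigma_d(S^{+r})\le\sum_{j=0}^d\kappa_{d-j}L_jr^{d-j}\ \text{ for all }r<1\quad\Longrightarrow\quad\PP\{M_S\ge u\}\le\sum_{j=0}^dL_j\rho_j(u).
\end{equation}
If the hypothesis is an equality, $u>z_d$ is enough. This is the case for sets of reach at least $1$, the $L_j$ being Federer's curvatures \cite{Fed}; then $\PP_T$ is the EC formula. For a circle of radius at least $1$ in the plane and $u>1$, we get $\PP\{M_S\ge u\}\le\sigma_1(S)\varphi(u)/\sqrt{2\pi}$. This removes the term $\Pb(u)$ that prevents (\ref{record}) from being super-exponentially sharp for the circle \cite{AP}.

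\item \emph{Finite sets.} A single point gives $\PP_T=\Pb(u)$. For $u\ge z_{d+1}$, formula (\ref{tube}) shows that $\PP_T$ is increasing and subadditive in $S$. So it never exceeds the Bonferroni bound, nor the EC formula of the convex hull. For a rectangular grid of mesh $h$ with $n_k+1$ points in direction $k$, (\ref{kern}) gives
\begin{equation}\label{grid}
\PP_T(S,u)=\Pb(u)+\sum_{j=1}^de_j(n_1,\dots,n_d)\int_{[-h/2,h/2]^j}g_{j,u}(|x|)\,dx,
\end{equation}
where $e_j$ is the $j$-th elementary symmetric polynomial.

\item \emph{The ``Swiss cheese'' of \cite{AP}.} Remove from the unit square a sequence of disjoint open disks of radii $r_k$. Whether or not $\sum r_k$ is finite, (\ref{tube}) applies with
$$\sigma_2(S^{+r})=1+4r+\pi r^2-\pi\sum_k\max(r_k-r,0)^2 .$$
For the fields of Theorem \ref{th2} below, this gives the tail up to $O(u^{-1}\log u\;\varphi(u))$.
\end{itemize}

\subsection*{Is the bound sharp?}
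\textbf{Assumption 2:} for some $\Lambda\geq0$ and all $s\ne t$ in $K$, the quantity $\E(X(s)-X(t))^2$ is positive and at least $|s-t|^2-\Lambda|s-t|^4$.

Both assumptions hold for a centered stationary field on $\R^d$ with $\mathcal C^2$ paths, unit variance, $\Var(X'(t))=I$, and correlation less than $1$ away from the origin.

\begin{theorem}\label{th2}
Under Assumptions 1 and 2, there exist $C$ and $u_0$ such that, for all $u\ge u_0$ and all non-empty compact sets $S\subset K$,
$$\Big(1-C\,\frac{\log u}{u^2}\Big)\PP_T(S,u)\le\PP\{M_S\ge u\}\le\PP_T(S,u).$$
\end{theorem}

\begin{proof}
Write $\PP(S)=\PP\{M_S\ge u\}$ and $\PP_T(S)=\PP_T(S,u)$, both being $0$ for the empty set. Let $\delta=a\sqrt{\log u}/u$, where $a$ is a large constant. Call a term negligible if it is $O(u^{-3d-3}\varphi(u))$ uniformly in $S$.

Step 1: Suppose that $S$ has diameter at most $3\sqrt d\,\delta$, and take the origin in $S$. Let $F(t)=(\lambda t,\sqrt{1-\lambda^2|t|^2})\in\R^{d+1}$ with $\lambda=1-C_1\delta^2$. If $C_1$ is large, the differential of $F$ has norm at most $1-9d\Lambda\delta^2$ on the ball of radius $(3\sqrt d+1)\delta$. Hence $|F(s)-F(t)|^2\le\E(X(s)-X(t))^2$ on $S$. Slepian's inequality gives $\PP(S)\ge\PP\{\max_S\Xi\cdot F\ge u\}$.

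Write $|\Xi|=x=u/\sqrt{1-r^2}$. The last event occurs when $\Xi/|\Xi|$ is within angular distance $\arcsin r$ of $F(S)$. For $r\le\delta$, this region contains $F(S^{+r})$, whose area is at least $\lambda^d\sigma_d(S^{+r})$. Therefore
$$\PP(S)\ge\lambda^d(2\pi)^{-d/2}\int_0^\delta\sigma_d(S^{+r})\,x^{d+1}\varphi(x)\frac{r\,dr}{1-r^2}.$$
For $x\ge z_{d+1}$ we have $0\le H_{d+1}(x)\le x^{d+1}$. The part $r>\delta$ of (\ref{tube}) is at most $Cg_{d,u}(\delta)$, which is negligible. Thus $\PP_T(S)\le(1+C\delta^2)\PP(S)$ up to a negligible term.

Step 2: Cut a general $S$ into non-empty pieces $S_1,\dots,S_N$ by a grid of closed cubes of side $\delta$, so that $N=O(u^d)$. Call two pieces adjacent if their cubes meet. Let $T_k$ be the union of the pieces $S_j$, $j<k$, adjacent to $S_k$. Then $\sigma_d(S^{+r})\le\sum_k\sigma_d(S_k^{+r}\setminus T_k^{+r})$. Use (\ref{tube}), then Step 1 for $S_k\cup T_k$ and Theorem \ref{th1} for $T_k$:
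\begin{align*}
\PP_T(S)&\le\sum_k\big[\PP_T(S_k\cup T_k)-\PP_T(T_k)\big]\\
&\le\sum_k\PP\{M_{S_k}\ge u>M_{T_k}\}+C\delta^2\sum_k\PP(S_k\cup T_k)+O(u^{-3}\varphi(u)).
\end{align*}

Suppose that $S_j$ and $S_k$ are not adjacent. On $S_j\times S_k$, the field $X(s)+X(t)$ has variance at most $4-c\delta^2$ with $c>0$, by Assumption 2. Its expected maximum is at most $C\delta$, by the Sudakov--Fernique inequality. The Borell--TIS inequality \cite[Chapter 2]{AT} gives
$$\PP\{M_{S_j}\ge u,\ M_{S_k}\ge u\}\le\exp\big(-u^2/2+Cu\delta-cu^2\delta^2/8\big),$$
which is negligible when $a$ is large.

Outside these $O(u^{2d})$ events, the pieces on which $X$ reaches $u$ are pairwise adjacent. In that case at most one event of the first sum occurs, and a bounded number of events of the second. All of them imply $M_S\ge u$. Hence $\PP_T(S)\le(1+C\delta^2)\PP(S)+O(u^{-3}\varphi(u))$. Since $\PP(S)\ge\Pb(u)$, the theorem follows.
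\end{proof}

Thus the connection between tube and tail conjectured in \cite{AP2} holds for every compact set, to relative order $u^{-2}\log u$.

The order $u^{-2}$ cannot be improved uniformly. For two points $s,t$ at distance $h$, (\ref{grid}) gives $\PP_T=\Pb(u)+\int_{-h/2}^{h/2}g_{1,u}(|x|)dx$. By polar coordinates, the true probability is the same expression with $h$ replaced by $\|X(s)-X(t)\|_2$. For a stationary field with fourth spectral moment $\lambda_4$ in the direction $s-t$, this norm is $h-\lambda_4h^3/24+o(h^3)$. At $h=1/u$, the relative error is therefore equivalent to a positive constant times $\lambda_4u^{-2}$. This term depends on the field, so no function of $S$ and $u$ can capture it.

\section{Construction of the barrier}\label{s3}
We call a family of barriers \emph{bounded} if $|b(0)|$, $|b'(0)|$ and $\|b''\|_\infty$ are bounded on it, and $b\ge|t|^2/C-C$ with a common constant. Put
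\begin{equation}\label{nu}
\Sigma=\omega\,\E\cof\big(B[b]+i\xi J^2\big),\qquad\nu=\beta\mu-\gamma^{-1}\tr(\Sigma G).
\end{equation}
If $b$ is $w$-admissible, Lemma \ref{alg}b applied to $J^{-1}B[b]J^{-1}$ shows that
\begin{equation}\label{signs}
\mu\ge0,\qquad\Sigma\succeq0,\qquad\nu\le\beta\mu .
\end{equation}

\begin{lemma}\label{var}
Let $w_s=w_0+s\dot w$, $0\le s\le s_1$, be profiles. Let $(b_s)$ be a bounded family of barriers with $|b_s-b_{s'}|\le C|s-s'|(1+|t|^2)$. Then $s\mapsto\cE(b_s,w_s)$ is Lipschitz and, for almost every $s$,
\begin{equation}\label{first}
\frac d{ds}\cE(b_s,w_s)=-\int(\dot b_s\,\mu+\dot w\,\nu)\,dt,\qquad\text{where }\dot b_s=\partial_sb_s .
\end{equation}
If $b_s$ is affine in $s$, this holds for every $s$. If $w=0$ and $v$ is smooth, with $v,v',v''$ bounded, then
\begin{equation}\label{second}
\frac{d^2}{ds^2}\cE(b+sv)\Big|_{s=0}=\int\big[(b\mu-\tr\Sigma)v^2+v'\cdot\Sigma v'\big]dt.
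\end{equation}
Finally, $\cE(\cdot,w)$ is continuous on bounded families for locally uniform convergence.
\end{lemma}

\begin{proof}
For $z\in\mathbb C$, let $k=b+zw$ and
$$e_z=(2\pi)^{-d/2}\exp\big(z^2/2-zk-k'\cdot k'/2\big),\qquad m_z=e_z\det(k''+zI),$$
where the dot product is bilinear. Write $\cI[F]=\frac1{2\pi}\int_\R F(1+iy)dy$. The exponent in $e_z$ equals $\frac12\gamma(z-\beta)^2-\frac12(|b'|^2+\gamma\beta^2)$, and $k''+zI=b''+zG$. Move the line of integration to ${\rm Re}\,z=\beta$. This gives
$$\cI[m_z]=\mu,\quad\cI[e_z\cof(k''+zI)]=\Sigma,\quad\cI[zm_z]=\nu,\quad\cE(b,w)=\int\cI[z^{-1}m_z]dt.$$
The third identity uses a Gaussian integration by parts. The fourth uses that adding $a$ to $b$ multiplies $m_z$ by $e^{-za}$. On the line $z=1+iy$ we have $|e_z|\le Ce^{-\gamma y^2/2-b}$. This justifies the exchanges of limits below and shows that $|\mu|+|\nu|+|\Sigma|\le Ce^{-b}$, where $C$ depends only on $w$ and $\|b''\|_\infty$.

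Suppose that $k$ is affine in $s$. The rows of $\cof(k''+zI)$ are divergence free, and the gradient of $e_z$ is $-e_z(k''+zI)k'$. Hence
$$\partial_sm_z=-z\dot k\,m_z+{\rm div}\big(e_z\cof(k''+zI)\,\dot k'\big).$$
By mollification, this holds in the sense of distributions when the gradients are only Lipschitz. Applying $\int\cI[z^{-1}\,\cdot\,]dt$ gives (\ref{first}). Applying $\cI$ with $w=0$ and $\dot k=v$ gives $\partial_s\mu=-v\nu+{\rm div}(\Sigma v')$, and (\ref{second}) follows.

In a bounded family, locally uniform convergence implies locally uniform convergence of the gradients and weak-$*$ convergence in $L^\infty$ of all minors of the Hessians \cite[Chapter 8]{Dac}. So $\cE$ is continuous, and $\mu,\nu$ are weak-$*$ continuous.

For a general path, apply the affine case to the segment from $(b_s,w_s)$ to $(b_{s+h},w_{s+h})$. This gives the Lipschitz bound. For almost every $s$, the quotient $(b_{s+h}-b_s)/h$ converges at almost every $t$, and it is dominated by $C(1+|t|^2)$. The weak-$*$ continuity then gives (\ref{first}).
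\end{proof}

Convex combinations of $w$-admissible functions are $w$-admissible. So (\ref{signs}) and (\ref{first}) imply
\begin{equation}\label{mono}
\cE(b,w)\ge\cE(\tilde b,w)\quad\text{for $w$-admissible barriers }b\le\tilde b .
\end{equation}

\begin{lemma}\label{stab}
Fix a profile $w$.
\begin{itemize}
\item[a.] The maximum of two admissible functions is admissible.
\item[b.] If $b$ is admissible up to $\delta$, its mollification at scale $\eps$ is admissible up to $\delta+C\eps$ on each compact set. Here $C$ depends on $b$ only through local bounds for $b$ and $b'$. Where $w$ is constant on the $\eps$-neighborhood of the point, one can take $C=0$.
\item[c.] If a non-empty family of admissible functions on $\R^d$ is locally bounded above, its supremum is admissible. The local Lipschitz and semiconvexity constants of an admissible function $b$ are controlled by local bounds for $|b|$.
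\end{itemize}
\end{lemma}

\begin{proof}
If $c$ touches $b$ from below at a point where both have second order expansions, then $B[b]\succeq B[c]$ there. This proves a.

The singular part of the distributional Hessian of a semiconvex function is non-negative. Hence the mollification $b_\eps$ satisfies $B[b_\eps]\succeq(B[b])_\eps-C\eps I$. Now b follows from convexity and Lemma \ref{alg}d.

A smooth bounded function that is admissible up to $1$ satisfies $b''\succeq-C(1+|b'|)I$. Along a line of steepest ascent run at unit speed, $\log(1+|b'|)$ therefore decreases at rate at most $C$. A very large gradient would make $b$ exceed its bound within unit distance. This bounds $|b'|$, and then bounds $b''$ from below. By b, the same bounds hold without smoothness.

By a and these bounds, the supremum $b$ in c is a locally uniform limit of admissible functions with common local Lipschitz and semiconvexity constants. The conclusion of b passes to this limit. Finally, $B[b_\eps]\to B[b]$ wherever $b$ has a second order expansion.
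\end{proof}

For a barrier $\psi$, let $\Env_w\psi$ be the supremum of all $w$-admissible functions on $\R^d$ that lie below $\psi$. A \emph{strict minorant} of $\psi$ is a barrier $\ub$ such that, for some $m>0$, $\ub\le\psi-m$ and $\ub$ is $w$-admissible up to $-m$.

The regularity proof below adapts the translation argument of Bedford and Taylor \cite{BT}. The length of the translation is driven by the strict minorant, in the spirit of Guan's second order estimates \cite{Gua}.

\begin{lemma}\label{env}
Suppose that the barrier $\psi$ has a strict minorant $\ub$, and let $b=\Env_w\psi$.
\begin{itemize}
\item[a.] $b$ is admissible, $b\ge\ub+m$, and $b=\psi$ outside a closed ball $\Omega$.
\item[b.] Fix an open ball $\Omega_1\supset\Omega$. If $c$ is admissible up to $\delta\ge0$ and $c\le\psi+\delta$ on $\Omega_1$, then $c\le b+C\delta$ on $\Omega_1$.
\item[c.] $b$ is a barrier.
\item[d.] Almost everywhere on $\{b<\psi\}$, we have $B[b]\in\partial\Gamma_w$, and hence $\mu(b,w)=0$.
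\end{itemize}
If $\psi$ ranges over a bounded family and $w$ over a segment of profiles, with common $\ub$ and $m$, then $\Omega$ and $C$ can be chosen uniformly and the envelopes form a bounded family.
\end{lemma}

\begin{proof}
All the constants below have the stated uniformity.

a. The function $\ub+m$ is admissible and lies below $\psi$, and Lemma \ref{stab}c applies. Let $v$ be a smooth cutoff with values in $[0,1]$, compactly supported and equal to $1$ on the unit ball. The function $v(t/R)\ub+(1-v(t/R))\psi$ lies between $\ub$ and $\psi$. Its Hessian is bounded independently of $R\ge1$. For large $R$ it is admissible, because on $\{|t|\ge R\}$ its values are large and $w$ is constant. It equals $\psi$ outside a ball.

b. The function $c_1=(mc+\delta\ub)/(m+\delta)$ is admissible and lies below $\psi$ on $\Omega_1$. On $\Omega_1\setminus\Omega$ we have $\max(b,c_1)=b$, so this maximum extends to an admissible function on $\R^d$. Hence $c_1\le b$, that is, $c\le b+\delta(b-\ub)/m$.

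c. We must show that $-b$ is semiconvex on $\Omega_1$. After mollifying $\ub$ and halving $m$, we may assume that $\ub$ is smooth. Write
$$B[c]=c''+L_t[c']+c\,Q_t,\qquad Q_t=G/\gamma,\qquad L_t[y]=(y\cdot w')Q_t.$$
Choose $k>0$ such that $|L_t[e]|^2+|(\partial_eL)_t[e]|\le km$ for all $t$ and all unit vectors $e$.

Let $\eps$ be small. Take a mollification $c$ of $b$ such that, on a fixed neighborhood of $\overline{\Omega}_1$, $|c-b|\le\eps^2$ and $c$ is admissible up to $\eps^2$. Its Lipschitz and semiconvexity constants do not depend on $\eps$. For $t\in\Omega_1$ and $|e|=1$, define $c_e(t)\ge\ub(t)$ by
\begin{equation}\label{impl}
c_e(t)=\tfrac12\big(c(t_+)+c(t_-)\big),\qquad t_\pm=t\pm\eps\zeta e,\qquad\zeta=\exp\big(k(\ub(t)-c_e(t))\big).
\end{equation}
This is a fixed point equation for a contraction of $[\ub(t),\infty)$. Its solution is smooth in $(t,e)$, and $\zeta_0\le\zeta\le1$ with $\zeta_0>0$ independent of $\eps$. The function $\tilde c=\max_ec_e$ is locally semiconvex. We claim that it is admissible up to $C\eps^2$.

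Fix $t$ and a maximizing $e$. As $c_e$ touches $\tilde c$ from below at $t$, it is enough to prove that $B[c_e](t)+C\eps^2I\in\Gamma_w(t)$. Let $y_\pm=c'(t_\pm)$. Stationarity in $e$ gives $y_+-y_-=2\alpha e$ for a bounded real number $\alpha$. Semiconvexity gives $\alpha\ge-C\eps$. With $N_\pm=I\pm\eps\zeta'e^T$, differentiation of (\ref{impl}) in $t$ gives
$$\zeta'=k\zeta(\ub'-c_e'),\qquad c_e'=\tfrac12\sum_\pm N_\pm y_\pm,\qquad c_e''=\tfrac12\sum_\pm N_\pm c''(t_\pm)N_\pm^T+\eps\alpha\zeta''.$$
The first two equations show that $c_e'$ and $\zeta'$ are bounded.

Put $\overline B=\frac12\sum_\pm N_\pm B[c](t_\pm)N_\pm^T$ and $\ell=L_t[e]e$. Expand $L_{t_\pm}$ and $Q_{t_\pm}$ around $t$, and use $c(t_+)-c(t_-)=O(\eps)$. We find
$$B[c_e]=\overline B+\eps\alpha\Big(\zeta''+L_t[\zeta']-\zeta'\ell^T-\ell\zeta'^T-\zeta(\partial_eL)_t[e]\Big)+O(\eps^2).$$
By the definition of $\zeta$,
$$\zeta''+L_t[\zeta']=\zeta'\zeta'^T/\zeta+k\zeta\big(B[\ub]-B[c_e]+(c_e-\ub)Q_t\big).$$
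With $\theta=\eps\alpha k\zeta$, we obtain
\begin{equation}\label{comb}
(1+\theta)B[c_e]=\overline B+\theta\big(B[\ub]+Z\big)+O(\eps^2),
\end{equation}
where
$$Z=(c_e-\ub)Q_t+\tfrac1k\Big[(\zeta'/\zeta-\ell)(\zeta'/\zeta-\ell)^T-\ell\ell^T-(\partial_eL)_t[e]\Big]\succeq-mI.$$
Thus $B[\ub]+Z$ is bounded and belongs to $\Gamma_w(t)$. Lemma \ref{alg}d with $J_\pm=N_\pm J(t_\pm)$ gives $\overline B+C\eps^2I\in\Gamma_w(t)$.

If $\theta\ge0$, the claim follows from (\ref{comb}) by convexity. If $\theta<0$, then $\theta=O(\eps^2)$. The claim then follows because $\Gamma_w(t)$ is stable under multiplication by $(1+\theta)^{-1}\ge1$.

Since $\psi''$ is bounded, $\tilde c\le\psi+C\eps^2$. Part b gives $\tilde c\le b+C\eps^2$. So for all $t$ and $e$ there is $\zeta\in[\zeta_0,1]$ with
$$b(t+\eps\zeta e)+b(t-\eps\zeta e)-2b(t)\le C\eps^2.$$
Symmetric second differences of the convex function $b+C|t|^2$ increase with the step. Hence the same inequality holds with $\zeta_0$ in place of $\zeta$. As $\eps$ is arbitrarily small, $-b$ is semiconvex.

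d. Suppose that $b(t_0)<\psi(t_0)$, that $b$ has a second order Taylor polynomial $\tau$ at $t_0$, and that $B[b](t_0)$ is interior to $\Gamma_w(t_0)$. Choose $\delta$ small and then $r$ small. On the ball of center $t_0$ and radius $r$, the function $\tau+\delta(r^2/2-|t-t_0|^2)$ is admissible and lies below $\psi$. It is smaller than $b$ near the boundary and larger at $t_0$. Its maximum with $b$ contradicts the definition of $b$. The vanishing of $\mu$ follows from Lemma \ref{alg}c.
\end{proof}

We use this lemma as follows. Let $\psi_s=\psi+sv$, with $v$ as in Lemma \ref{var}. Let $(w_s)$ be a segment of profiles, and suppose that there is a common strict minorant. Put $b_s=\Env_{w_s}\psi_s$. On $\Omega_1$, the function $b_{s'}$ is $w_s$-admissible up to $C|s-s'|$, by Lemma \ref{alg}d. So parts a and b show that $s\mapsto b_s$ is Lipschitz for the uniform norm, and Lemma \ref{var} applies. Since $b_s-\psi_s\le0$, we have $\dot b_s=v$ on $\{b_s=\psi_s\}$ whenever this derivative exists. Off this set, $\mu=0$. Hence, for almost every $s$,
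\begin{equation}\label{denv}
\frac d{ds}\cE(b_s,w_s)=-\int(v\,\mu+\dot w\,\nu)\,dt.
\end{equation}
This is an analogue of the formula of Berman and Boucksom \cite{BB} for the Monge--Amp\`ere energy of an envelope.

\begin{proof}[Proof of Proposition \ref{p1}]
Step 1: A profile that produces the tube formula. Let $0<\eta<1/4$, and let $D$ be the mollification at scale $\eta$ of
$$\tfrac{1-\eta}2\,\min\big(\dist(x,S^{+2\eta})^2,1\big).$$
For any non-empty set $T$, the function $|x|^2-\min(\dist(x,T)^2,1)$ is a supremum of convex functions. Hence $D''\preceq(1-\eta)I$, and $x\mapsto t=x-D'(x)$ is a diffeomorphism of $\R^d$. Define
$$w(t)=\max_y\big(D(y)-\tfrac12|y-t|^2\big)=D(x)-\tfrac12|D'(x)|^2 .$$
Then $w\ge0$ and $w'(t)=x-t=D'(x)$. It follows that
$$G=\frac{\partial x}{\partial t}=(I-D''(x))^{-1},\qquad\gamma=1-2D(x)\ge\eta.$$
Fix a closed ball $\Omega\supset S^{+2}$. Outside $\Omega$ we have $t=x$ and $w=(1-\eta)/2$. On $S^{+\eta}$ we have $w=0$. So $w$ is a profile.

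Inside $\Omega$, for $a\ge u$,
$$\mu(a+q_\Omega,w)=(2\pi)^{-d/2}\gamma^{-(d+1)/2}(H_d\,\varphi)(a/\sqrt\gamma)\,\det G.$$
Integrate in $a$ and use $dx=\det G\,dt$. The contribution of $\Omega$ to $\cE(u+q_\Omega,w)$ is then $\int_\Omega g_{d,u}(\sqrt{2D(x)})dx$. This tends to $\PP_T(S,u)$ as $\eta\to0$. Outside $\Omega$, with $b=a+q_\Omega\ge u>0$, we have $|\mu|\le C\eta^{-d-1}(1+b)^de^{-b^2/(2\eta)}$. That contribution tends to $0$. Fix $\eta$ such that
$$\cE(u+q_\Omega,w)\le\PP_T(S,u)+\eps/2.$$

Step 2: Shrinking the profile. The functions $w_s=sw$, $0\le s\le1$, are profiles. We have $q_\Omega'\cdot w'=0$ and $\gamma\le1$. So, for each of them and each $a>z_d$,
$$B[a+q_\Omega]\succeq aJ^2=z_dJ^2+(a-z_d)J^2,$$
and $J^2$ is uniformly positive definite. Thus $a+q_\Omega$ is $w_s$-admissible up to some $-m<0$ that does not depend on $s$.

Let $v$ be smooth with values in $[0,1]$, equal to $0$ on $S$ and to $1$ outside $S^{+\eta/2}$. For $R\ge1$, put
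$$\psi=u+q_\Omega+Rv,\qquad b_s=\Env_{w_s}\psi.$$
Any function $a+q_\Omega$ with $z_d<a<u$ is a common strict minorant. The obstacle $\psi$ does not depend on $s$, so (\ref{denv}) and (\ref{signs}) give
$$\frac d{ds}\cE(b_s,w_s)=-\int w\,\nu\,dt\ \ge\ -\int w\,\beta\mu\,dt.$$

By Lemma \ref{env}d, only the set $\{b_s=\psi,\ w>0\}$ contributes to the last integral. On this set $b_s=u+R+q_\Omega$, and the first two derivatives of these functions agree almost everywhere. The bound $|\mu|\le Ce^{-b}$, applied to $u+R+q_\Omega$, shows that the integral is at most $CRe^{-R}$, with $C$ independent of $R$ and $s$.

Finally, $b_1\ge u+q_\Omega$, because the latter function is $w$-admissible and lies below $\psi$. By (\ref{mono}),
$$\cE(b_0)\le\cE(b_1,w)+CRe^{-R}\le\cE(u+q_\Omega,w)+CRe^{-R}.$$
We have $b_0\in\cA$ and $b_0\le\psi=u$ on $S$. It remains to take $R$ large.
\end{proof}

\section{The probability of crossing an admissible barrier}\label{s4}
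In this section $w=0$, so that $B[b]=b''+bI$. The set $\cA$ is stable under multiplication by numbers $\lambda\ge1$ and under addition of $Rq_\Omega$ with $R\ge0$.

Call a barrier $\psi$ \emph{feasible} if $\inf(\psi-b)>0$ for some $b\in\cA$. Adding a small constant to $b$ then gives a strict minorant. For feasible $\psi$, set $V(\psi)=\cE(\Env_0\psi)$. By (\ref{mono}), $V$ is non-increasing.

For a closed ball $\Omega$, let
$$\gap_\Omega(\psi)=\sup_{b\in\cA}\ \min_\Omega(\psi-b).$$
This functional is either identically $+\infty$ or $1$-Lipschitz for the uniform norm on $\Omega$. If $\gap_\Omega(\psi)>0$, then, since barriers grow at most quadratically, there are $b\in\cA$ and $m>0$ such that
\begin{equation}\label{wall}
\psi+Rq_\Omega-b\ge m(1+|t|^2)\quad\text{on $\R^d$, for all large }R.
\end{equation}

\begin{lemma}\label{tools}
\begin{itemize}
\item[a.] If $b\in\cA$, then $\cE(b)\ge\Pb(\min b)$.
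\item[b.] If $\psi$ is feasible and $\psi+a\in\cA$ for some $a\in[0,2^{-d}]$, then $V(\psi)\le\cE(\psi)$.
\item[c.] Let $b\in\cA$ satisfy $b\le L$ on $\Omega$, and let $0<c<\gap_\Omega(b)$. There is $\tilde b\in\cA$ with $\tilde b\le b-c$ on $\Omega$ and $\cE(\tilde b)\le e^{C_Lc}\cE(b)$. The constant $C_L$ depends only on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Let $x=b(t_0)=\min b$. For large $R$, the barrier $x+R|t-t_0|^2/2$ belongs to $\cA$ and lies above $b$. A Gaussian integration shows that its value of $\cE$ is $\cI[z^{-1}e^{z^2/2-zx}(1+z/R)^{d/2}]$. This tends to $\Pb(x)$, and we conclude by (\ref{mono}).

b. Let $b_s=\Env_0(\psi+s)-s$ for $0\le s\le a$, so that $b_a=\psi$. Adding a positive constant preserves admissibility, hence $\dot b_s\ge0$. On $\{b_s=\psi\}$ we have $\dot b_s=0$. Elsewhere $B[b_s]+sI\in\partial\Gamma$, and Lemma \ref{alg}c gives $\mu(b_s,0)\le0$. By (\ref{first}), $\cE(b_s)$ is non-decreasing.

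c. By Lemma \ref{alg}b, $p(A+aI)\ge p(A)$ for $A\in\Gamma$ and $a\ge0$. So every $\hat b\in\cA$ satisfies $\mu(\hat b+a,0)\ge e^{-a\hat b-a^2/2}\mu(\hat b,0)$. Integrating in $a$ gives
$$\int_{\{\hat b\le L+1\}}\mu(\hat b,0)\,dt\le C_L\,\cE(\hat b).$$
By (\ref{wall}), we can choose $\psi=b+Rq_\Omega$ such that $\psi-c$ is feasible. Let $v$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $\Omega$ and supported in $\{\psi<L+1\}$. By (\ref{denv}), $\frac d{ds}V(\psi-sv)\le C_LV(\psi-sv)$ for almost every $s\in[0,c]$. Since $V(\psi)=\cE(\psi)\le\cE(b)$, we may take $\tilde b=\Env_0(\psi-cv)$.
\end{proof}

On a large domain, a small perturbation of an admissible barrier may have no admissible function below it. The next lemma shows that this happens only when $\cE$ is close to $1$ or larger, where a bound on a probability is trivial.

\begin{lemma}\label{gapl}
Let $\Omega=\{|t|^2\le s_0\}$ with $s_0\ge2$, and let $L>0$ and $0<\delta<1$. There exists $\eps>0$ such that every $b\in\cA$ with $b\le L$ on $\Omega$ and $\cE(b)\le1-\delta$ satisfies $\gap_\Omega(b)>\eps$.
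\end{lemma}

\begin{proof}
The constants $C$ depend only on $d,s_0,L,\delta$. Let $\eta<1/4$ be small and $\eps=\eta^2$. Put $s_k=s_0-k\eta$ and $\Omega_k=\{|t|^2\le s_k\}$. Let $N\le C/\eta$ be the first index with $s_N<1$.

Suppose that $\gap_\Omega(b)\le\eps$. Starting from $b_0=b$, we construct $b_1,\dots,b_N\in\cA$ such that
\begin{equation}\label{ind}
b_k\le b_{k-1}\text{ on }\Omega_k,\qquad\gap_{\Omega_k}(b_k)\le\eps,\qquad\cE(b_k)\le1-\delta/2 .
\end{equation}
This is a contradiction: $b_N+|t|^2-2$ belongs to $\cA$, so $\gap_{\Omega_N}(b_N)\ge1$.

Step 1: Given $b_k$ with $k<N$, let
$$c_k=\min\Big(\max\big(\gap_{\Omega_{k+1}}(b_k)-\eps,\,0\big),\ \sqrt\eta\Big).$$
If $c_k=0$, take $b_{k+1}=b_k$. Otherwise Lemma \ref{tools}c gives $b_{k+1}\le b_k-c_k$ on $\Omega_{k+1}$, with $\cE(b_{k+1})\le e^{Cc_k}\cE(b_k)\le1-\delta/4$. By Lemma \ref{tools}a, all the functions constructed so far are at least $-C$. Hence
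$$\Delta_k:=\max_{|t|^2\le s_k-1}(b_k-b_{k+1})\le C.$$

Step 2: We claim that $c_k\le3\max(\eps,\eta\Delta_k)$. Suppose not, and let
$$\hat b=b_k-\frac{c_k}{3\eta}\,(s_k+\eta-|t|^2).$$
This function is admissible on $\{|t|^2>s_k+\eta-2\}$. It is smaller than $b_{k+1}$ on $\{|t|^2=s_k-1\}$. It is larger than $b_{k+1}$ on $\{|t|^2=s_{k+1}\}$, where it equals $b_k-2c_k/3$.

Take $b_{k+1}$ inside the first sphere, $\max(b_{k+1},\hat b)$ between the two spheres, and $\hat b$ outside the second. The resulting function is admissible and at most $b_k-c_k/3$ on $\Omega_k$. Its mollifications belong to $\cA$. So $\gap_{\Omega_k}(b_k)\ge c_k/3>\eps$, contrary to (\ref{ind}). This proves the claim.

In particular $c_k\le C\eta<\sqrt\eta$. Therefore $\gap_{\Omega_{k+1}}(b_{k+1})\le\gap_{\Omega_{k+1}}(b_k)-c_k\le\eps$.

Step 3: Let $j\le k$. On $\Omega_{j+1}$, the functions $b_j$ and $b_{j+1}$ are bounded by $C$ and have Hessians $\succeq-LI$. So they are $C$-Lipschitz on $\{|t|^2\le s_j-1/2\}$. It follows that
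$$\Delta_j^{d+1}\le C\int_{\Omega_{j+1}}(b_j-b_{j+1})\,dt.$$
When we sum over $j$, the integrands telescope at each point, so $\sum_{j\le k}\Delta_j^{d+1}\le C$. Step 2 and H\"older's inequality give
$$\sum_{j\le k}c_j\le3N\eta^2+C\eta N^{d/(d+1)}\le C\eta^{1/(d+1)}.$$
Hence $\cE(b_{k+1})\le(1-\delta)\exp(C\eta^{1/(d+1)})\le1-\delta/2$ when $\eta$ is small. This completes the induction.
\end{proof}

The last ingredient is a maximum principle for the heat equation. Borell \cite{Bor} used such a principle to prove Ehrhard's inequality.

\begin{proof}[Proof of Proposition \ref{p2}]
Step 1: Reduction to a compact set. Fix a ball $\Omega$ as in Lemma \ref{gapl}. The function $\ell(x)=\min_\Omega(b-x\cdot f)$ is $1$-Lipschitz on $\R^n$. Let $h_0:\R^n\to[0,1]$ be continuous, with compact support in $\{\ell<0\}$. Put $h(\tau,x)=\E h_0(x+\sqrt\tau\,\Xi)$, so that $\partial_\tau h=\frac12\Delta_xh$.

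By monotone convergence in $h_0$ and $\Omega$, it is enough to prove $h(1,0)\le\cE(b)$. Suppose instead that $h(1,0)>\cE(b)+2\delta$ for some $\delta>0$.

For $y=(\tau,x)$, let $\psi_y=(b-x\cdot f)/\sqrt\tau$. Consider the cylinder $Y=[\tau_0,1]\times\{|x|\le R_0\}$. If $\tau_0$ is small and $R_0$ is large, then
\begin{equation}\label{bdry}
h(y)\le\Pb\big(\min_\Omega\psi_y\big)+\delta\quad\text{for $y\in Y$ with $\tau=\tau_0$ or $|x|=R_0$.}
\end{equation}
Indeed, $h\le\delta$ when $|x|$ is large. For $\tau=\tau_0$, choose $a>0$ with $\ell\le-2a$ on the support of $h_0$. If $\ell(x)\le-a$, the right-hand side is at least $1$. Otherwise $x$ is at distance at least $a$ from that support, and $h\le\delta$.

Let $L>0$ be an upper bound on $\Omega$ for all $\psi_y$, $y\in Y$. Let $\eps$ be given by Lemma \ref{gapl}, and put
$$Y_0=\{y\in Y:\gap_\Omega(\psi_y)\ge\eps/2\}.$$
This set is compact. It contains $(1,0)$, because $\cE(b)\le1-\delta$. By (\ref{wall}) and compactness, there is $R$ such that $\tilde\psi_y=\psi_y+Rq_\Omega/\sqrt\tau$ is feasible for all $y\in Y_0$, with a strict minorant that is locally independent of $y$. By Lemmas \ref{env} and \ref{var}, the function $W(y)=V(\tilde\psi_y)$ is continuous on $Y_0$. Moreover $W(1,0)\le\cE(b)$.

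Step 2: Location of the minimum. Let $y_1=(\tau_1,x_1)$ minimize $W-h+\delta\tau$ on $Y_0$, and let $b_1=\Env_0\tilde\psi_{y_1}$. Comparison with the point $(1,0)$ gives
$$\cE(b_1)=W(y_1)<h(y_1)-\delta\le1-\delta.$$
By Lemma \ref{gapl}, $\gap_\Omega(\psi_{y_1})\ge\gap_\Omega(b_1)>\eps$. By Lemma \ref{tools}a and (\ref{bdry}), $\tau_1>\tau_0$ and $|x_1|<R_0$. So $Y_0$ contains all $y$ near $y_1$ with $\tau\le\tau_1$.

Step 3: A smooth function touching $W$ from above. For such $y$, put
$$c_y=\lambda b_1-(x-x_1)\cdot f/\sqrt\tau,\qquad\lambda=\sqrt{\tau_1/\tau}\ge1.$$
Then $c_y\le\tilde\psi_y$ and $c_y+C|x-x_1|\in\cA$. Also $c_y$ is feasible: by Lemma \ref{env}a we have $b_1\ge\ub+m$, and $\lambda\ub\in\cA$. Lemma \ref{tools}b gives
$$W(y)\le V(c_y)\le\cE(c_y)=:\Theta(y),$$
with equality at $y_1$. The function $\Theta$ is smooth, by differentiation under the integral sign. So $\Theta-h+\delta\tau$ has a local minimum at $y_1$ relative to $\{\tau\le\tau_1\}$. This implies
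$$\big(\partial_\tau-\tfrac12\Delta_x\big)\Theta(y_1)\le-\delta.$$

We now compute these derivatives, with $\mu$ and $\Sigma$ evaluated at $b_1$. By (\ref{first}), $\partial_\tau\Theta(y_1)=\frac1{2\tau_1}\int b_1\mu\,dt$. By (\ref{second}) and $\sum_jf_j^2=1$,
$$\Delta_x\Theta(y_1)=\frac1{\tau_1}\int\Big[b_1\mu-\tr\Big(\Sigma\big(I-\textstyle\sum_jf_j'f_j'^T\big)\Big)\Big]dt\ \le\ \frac1{\tau_1}\int b_1\mu\,dt,$$
because $\Sigma\succeq0$ and $f$ is $1$-Lipschitz. Thus $(\partial_\tau-\frac12\Delta_x)\Theta(y_1)\ge0$, a contradiction.
\end{proof}

\section{Computations on the expected determinant}\label{s5}
The polynomials $p_T(\lambda)=\E\prod_{j\in T}(\lambda_j+i\xi)$ are matching polynomials of complete graphs, and the recursion below is that of Heilmann and Lieb \cite{HL}. Convexity results for level sets of such polynomials are also given by Lin \cite{Lin}. We need convexity in logarithmic coordinates, which has a short direct proof.

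\begin{proof}[Proof of Lemma \ref{alg}]
Write $T\pm j$ for the set $T$ with $j$ added or removed. Gaussian integration by parts gives $p_T=\lambda_jp_{T-j}-\sum_{k\in T-j}p_{T-j-k}$. The set $U$ is open, symmetric and contained in $(0,\infty)^d$. On $U$, the ratios $r_{T,j}=p_T/p_{T-j}$ are positive and satisfy
\begin{equation}\label{rec}
\lambda_j=r_{T,j}+\sum_{k\in T-j}1/r_{T-j,k}.
\end{equation}

Step 1: Let $\lambda^\pm\in U$ and $\lambda_j\ge(\lambda_j^+\lambda_j^-)^{1/2}$ for all $j$. By (\ref{rec}) and the Cauchy--Schwarz inequality,
$$\lambda_j\ge(r^+_{T,j}r^-_{T,j})^{1/2}+\sum_{k\in T-j}(r^+_{T-j,k}r^-_{T-j,k})^{-1/2}.$$
By induction on the size of $T$, we get $p_T(\lambda)>0$ and $r_{T,j}(\lambda)\ge(r^+_{T,j}r^-_{T,j})^{1/2}$. So $\lambda\in U$. In other words, $\log U$ is convex and stable under increasing coordinates.

Step 2: We show that, for $A_\pm\in\Gamma$ and $W$ positive definite,
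\begin{equation}\label{geo}
A=\tfrac12\big(WA_+W+W^{-1}A_-W^{-1}\big)\in\Gamma .
\end{equation}
Let $\lambda,\lambda^\pm$ be the eigenvalues of $A,A_\pm$ in increasing order. We may assume $\lambda^\pm\in U$. Let the columns of $F$ be the first $k$ orthonormal eigenvectors of $A$. By log-concavity of the determinant and Cauchy interlacing,
$$(\lambda_1\cdots\lambda_k)^2\ge\prod_\pm\det\big(F^TW^{\pm1}A_\pm W^{\pm1}F\big)\ge\prod_\pm\lambda_1^\pm\cdots\lambda_k^\pm\,\det\big(F^TW^{\pm2}F\big).$$
The product of the last two determinants is at least $1$, by the Cauchy--Binet and Cauchy--Schwarz relations.

So the partial sums of $\log\lambda$ dominate those of $\frac12(\log\lambda^++\log\lambda^-)$. By the characterization of weak majorization \cite[Section 5.A]{MO}, $\log\lambda$ dominates coordinatewise a convex combination of permutations of that vector. Step 1 now gives (\ref{geo}).

Taking $W=I$ shows that $\Gamma$ is convex. The rest of part a follows from Step 1, the min-max principle, and $p_T(x,\dots,x)=H_{|T|}(x)>0$ for $x>z_d$. For part b, diagonalize $A$. The matrix $\E\cof(A+i\xi I)$ is then diagonal, with entries $p_T$, $|T|=d-1$.

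Step 3: By (\ref{rec}) and induction, $r_{T,j}$ does not increase on $U$ when $T$ is enlarged. For distinct $j,k\notin T$, this gives
$$0<r_{T+j+k,j}\le r_{T+j,j}-1/r_{T+k,k}.$$
Hence $p_T^2\le p_{T+j}\,p_{T+k}$. On the closure of $U$, it follows that $p_T\le p^*:=\max_{|T'|=d-1}p_{T'}$ whenever $|T|\le d-1$. Also $r_{T,j}\le\lambda_j$, so $0\le p(A)\le p_T\prod_{j\notin T}\lambda_j$ for $A\in\Gamma$ and every $T$.

If $A\in\partial\Gamma$, some $p_T$ vanishes, hence $p(A)=0$. For $0\le x\le2^{-d}$ we then have
$$p(A-xI)=\sum_T(-x)^{d-|T|}p_T\le-xp^*+2^dx^2p^*\le0.$$
This proves c.

Step 4: For d, conjugation by $J^{-1}$ reduces the problem to $J=I$. Let $\theta=\min(1,2|J_+-I|)$ and $A\in\Gamma$. By the min-max principle, the ordered eigenvalues of $J_+AJ_+^T+\theta z_dI$ dominate those of $(1-\theta)A+\theta z_dI\in\Gamma$. This gives the first inclusion.

By polar decomposition, $J_\pm\Gamma J_\pm^T=W_\pm\Gamma W_\pm$ with $W_\pm=(J_\pm J_\pm^T)^{1/2}$. The hypotheses give $W_-=W_+^{-1}+O(\eps^2)$. The second inclusion follows from the first and from (\ref{geo}).
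\end{proof}

\section{Comparison with other bounds}\label{s6}
In this section $X$ is a smooth normalized stationary field on $\R^d$.
\begin{itemize}
\item[1.] \emph{The record method.} A connected polygon satisfies the classical inequality $\sigma_2(S^{+r})\le\sigma_2(S)+\sigma_1(\partial S)r+\pi r^2$, see Sz.-Nagy \cite{SzN}. Pass to a Hausdorff limit and apply (\ref{steiner}). For all the sets covered by (\ref{record}) and all $u\ge\sqrt3$, we get
$$\PP\{M_S\ge u\}\le\PP_T(S,u)\le\Pb(u)+\frac{\liminf_n\sigma_1(\partial S_n)}{2\sqrt{2\pi}}\varphi(u)+\frac{\sigma_2(S)}{2\pi}u\varphi(u).$$
Since $c\varphi(u/c)+u\Phi(u/c)=\E\max(u+c\xi,0)>u$, the bound $\PP_T$ is never larger than (\ref{record}) at these levels. In dimension 3, a term by term comparison gives the same conclusion for Theorem 2 of \cite{AP} when $u>\sqrt3$.

\item[2.] \emph{Grids.} In (\ref{grid}), the coefficient of the number of cells $n_1\cdots n_d$ is $\int_{[-h/2,h/2]^d}g_{d,u}(|x|)dx$. Let $u\to\infty$ with $hu$ fixed. Divided by $\Pb(u)$, this coefficient tends to $(2\Phi(hu/2)-1)^d$. The corresponding limits are $1$ for the Bonferroni bound and $(hu/\sqrt{2\pi})^d$ for the EC formula of the box. For $d=3$, the three limits are as follows.
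\begin{center}
\begin{tabular}{l|ccccc}
$hu$&1&2&2.5&3&4\\\hline
Bonferroni&1&1&1&1&1\\
EC formula&0.063&0.508&0.992&1.714&4.064\\
$\PP_T$&0.056&0.318&0.491&0.650&0.870
\end{tabular}
\end{center}
By Theorem \ref{th2}, the last row is also the limit for the true probability on a grid filling a fixed box. Near $hu=2.5$, both classical formulas are too large by a factor of about two.
\end{itemize}

\end{document}
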